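\documentclass[leqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Disc}{\mathrm{Disc}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Nm}{\mathrm{N}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
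\newtheorem{remark}[theorem]{Remark}

\title{Distributions of quotients of class groups of cubic orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The average size of the two-torsion in the $S$-class group of a cubic field is known by work of Bhargava and Klagsbrun. We pass from averages to distributions for cubic orders of fixed index, ordered by discriminant. Let $T$ be the set of primes dividing the index. For almost all large disjoint sets $S$ and $T$ of suitable primes, we show that the whole $2$-primary part of the $S$-class group approximately follows the Cohen--Lenstra distribution.

When $T$ is contained in $S$, we show that the Cohen--Lenstra distribution fails, and that the $2$-rank approximately follows the distribution that Malle conjectured for cubic fields.
\end{abstract}
\maketitle

\section{Introduction}

Fix a signature, a finite and possibly empty set $S_0$ of rational primes, and a cubic \'etale $\QQ_p$-algebra $R_p$ for each $p\in S_0$. Let $\cF$ be the family of $S_3$-cubic fields $K$ of that signature with $K\otimes\QQ_p\simeq R_p$ for all $p \in S_0$. Put
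\[
u_0=r_\infty+\sum_{p\in S_0}(r_p-1),
\]
where $r_\infty\in\{1,2\}$ is the unit rank and $r_p$ is the number of factors of $R_p$. Write $C(K)$ for the quotient of $\Cl(K)$ by the primes above $S_0$. Extending results of Bhargava \cite{B05} and of Bhargava and Varma \cite{BV}, Klagsbrun \cite{K} proved:

\begin{thm}\label{thm:known}
When $\cF$ is ordered by absolute discriminant, the average size of $C(K)[2]$ is $1+2^{-u_0}$.
\end{thm}

He also proposed that $C(K)[2^\infty]$ has the Cohen--Lenstra distribution \cite{CL}
\[
\nu_u(A)=\frac{1}{|A|^u|\Aut(A)|}\prod_{i>u}(1-2^{-i})
\]
with $u=u_0$. For $S_0=\emptyset$ there is a competing conjecture of Malle \cite{M}, based on computation, under which the $2$-rank equals $r$ with probability
\[
\mu_u(r)=\frac{2^{-r(r+1)/2-ur}}{\prod_{i=1}^r(1-2^{-i})}\prod_{i>u}(1+2^{-i})^{-1}.
\]
Both laws give the average in Theorem \ref{thm:known}. That theorem therefore cannot separate them, and it says nothing about how often classes of order $4$ or $8$ occur. We show that each law appears as a limit for $S$-class groups of cubic orders.

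Call an odd prime $\ell\notin S_0$ \emph{mixed} in $K$ if $\ell\cO_K=\p_\ell\q_\ell$ with $\p_\ell$ of degree one and $\q_\ell$ of degree two. For a finite set $U$ of odd primes outside $S_0$, let $\cF_U$ consist of the fields in $\cF$ in which every prime of $U$ is mixed. This subfamily has positive density. Let $\cF(X)$ and $\cF_U(X)$ denote the subsets with $|\Disc(K)|<X$.

For $K\in\cF_{S\cup T}$, the ring $\cO_T=\ZZ+\prod_{t\in T}\q_t$ is an order of index $\prod_{t\in T}t$ in $\cO_K$. Define
\[
\Cl(\cO_T)_S=\mathrm{Pic}(\cO_T)\big/\langle\text{invertible primes of $\cO_T$ above $S_0\cup S$}\rangle .
\]
For $T=\emptyset$ this is the group studied in \cite{K}. In each probability below, $S$ and $T$ are held fixed and only $K$ varies.

\begin{thm}\label{thm:CL}
Let $e\ge -u_0$ be an integer and set $u=u_0+e$. Let $A$ be a finite abelian $2$-group, let $k\geq 1$ satisfy $2^{k-1}A=0$, and let $\epsilon>0$. For every sufficiently large $n$ there is an $N$ with the following property.

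Let $P$ be any finite set of at least $N$ primes outside $S_0$, all congruent to $-1$ modulo $2^k$, and let $X$ be sufficiently large in terms of $P$. Then all but a proportion $\epsilon$ of the pairs of disjoint sets $S,T\subset P$ with $|T|=n$ and $|S|=n+e$ satisfy
\[
\left|\Prob_{K\in\cF_{S\cup T}(X)}\big(\Cl(\cO_T)_S[2^\infty]\simeq A\big)-\nu_u(A)\right|<\epsilon .
\]
\end{thm}

When $S$ contains the primes dividing the index, quadratic reciprocity changes the answer.

\begin{thm}\label{thm:Malle}
Let $e,r\ge0$ be integers, set $u=u_0+e$, and let $\epsilon>0$. For every sufficiently large $n$ there is an $N$ with the following property.

Let $P$ be any finite set of at least $N$ odd primes outside $S_0$, and let $X$ be sufficiently large in terms of $P$. Then all but a proportion $\epsilon$ of the pairs $T\subset S\subset P$ with $|T|=n$ and $|S|=n+e$ satisfy
\[
\left|\Prob_{K\in\cF_{S}(X)}\big(\dim_{\FF_2}\Cl(\cO_T)_S[2]=r\big)-\mu_u(r)\right|<\epsilon .
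\]
\end{thm}

\begin{cor}\label{cor:main}\hfill
\begin{enumerate}[(i)]
\item For every finite abelian $2$-group $A$ there are disjoint $S$ and $T$ such that $\Cl(\cO_T)_S[2^\infty]\simeq A$ for a subset of $\cF_{S\cup T}$ of positive upper density.
\item There are sets $T$ such that $\Cl(\cO_T)_T[2^\infty]$ does not have the distribution $\nu_{u_0}$ as $K$ ranges over $\cF_T$.
\end{enumerate}
\end{cor}

The proposal in \cite{K} rests on the expectation that the primes above $S$ behave like independent uniform elements of the class group. Modulo squares, we confirm this for almost all sets of mixed primes. Let $\rho=\rho(K)$ be the $2$-rank of $C(K)$. Let $p_e(r,j)$ be the probability that the quotient of $\FF_2^r$ by $e$ independent uniform vectors has dimension $j$.

\begin{thm}\label{thm:fields}
Let $e,r,j\ge0$ and $\epsilon>0$. Let $P$ be a sufficiently large finite set of odd primes outside $S_0$, and let $X$ be sufficiently large in terms of $P$. Then all but a proportion $\epsilon$ of the $e$-element sets $S\subset P$ satisfy
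\[
\left|\Prob_{\cF_S(X)}\big(\rho=r,\ \dim_{\FF_2}\Cl(\cO_K)_S[2]=j\big)-p_e(r,j)\,\Prob_{\cF(X)}(\rho=r)\right|<\epsilon .
\]
\end{thm}

\begin{remark}
These results fall short of determining the distribution of $\Cl(K)[2]$ itself. Theorems \ref{thm:CL} and \ref{thm:Malle} require the index to have many prime factors, and the exceptional sets in all three theorems may depend on $X$. Theorem \ref{thm:Malle} concerns only the $2$-rank.
\end{remark}

\begin{remark}
We leave narrow class groups aside, because the corresponding proposal in \cite{K} is false. It predicts the law $\nu_0$ for $\Cl(K)^+[2^\infty]$ when $K$ is totally real. Under that law, a class of order $4$ occurs with probability
\[
1-\prod_{i\ge1}(1-2^{-i})\sum_{r\ge0}|\mathrm{GL}_r(\FF_2)|^{-1}>0.37 .
\]
The kernel of $\Cl(K)^+\to\Cl(K)$ is killed by $2$, so such a class forces the class number to be even. By Theorem \ref{thm:known}, this happens with upper density at most $1/4$.
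\end{remark}

\begin{remark}
Averages in related families were computed by Bhargava and Varma \cite{BV} for cubic orders, by Varma \cite{V} for ray class groups of quadratic fields, and by Wood \cite{W1} for the class of a fixed prime in a quadratic field. Obtaining a distribution by introducing many auxiliary primes is familiar from work on twists of a fixed Galois module, such as \cite{KMR} and \cite{S}. There the Chebotarev density theorem is available. Here the primes stay fixed while the cubic field, and hence the Galois module, varies.
\end{remark}

\subsection{Methods and Organization}
Friedman and Washington \cite{FW} modelled class groups by cokernels of random matrices. Wood \cite{W2} showed that independent entries which are not nearly constant modulo $p$ already give the Cohen--Lenstra law for the whole $p$-part. She pointed out that much less than equidistribution should therefore suffice for class groups. We verify her hypothesis, in an approximate sense, for a matrix presenting $\Cl(\cO_T)_S$.

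Section \ref{sec:cft} constructs this matrix. Modulo $2$, the sum of two suitable columns lists the values of a quadratic character, and that character corresponds to a quartic field. Section \ref{sec:count} uses Bhargava's count of quartic fields to show that these values are uncorrelated. Section \ref{sec:quasi} deduces that the matrix is quasirandom modulo $2$, by the Cauchy--Schwarz argument used for graphs in \cite{CGW}.

We know nothing about the entries modulo $4$, and we do not need to. In Section \ref{sec:CL}, the regularity lemma of Frieze and Kannan \cite{FK} makes the entries of a random submatrix conditionally independent, and Wood's theorem gives Theorem \ref{thm:CL}. Section \ref{sec:Malle} treats $T\subset S$, where the matrix is essentially symmetric. Hilbert reciprocity is also the basis of the heuristics of Dummit and Voight \cite{DV}.

\subsection{Notation}
\begin{itemize}
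\item $k\geq 1$ is fixed, and $P$ is a finite set of primes outside $S_0$ congruent to $-1$ modulo $2^k$. We take $k=1$ for Theorems \ref{thm:Malle} and \ref{thm:fields}.
\item $Q_K$ is the set of primes of $P$ that are mixed in $K$.
\item $\Nm$ is the norm from $K$ to $\QQ$.
\item $\EE$ denotes a uniform average, and $\EE_K$ is the average over $\cF(X)$.
\item $o(1)$ denotes a quantity tending to $0$ as $|P|\to\infty$, uniformly for $X$ above a bound depending on $P$. All other parameters are held fixed.
\end{itemize}

\section{Class Field Theory}\label{sec:cft}

Fix $K\in\cF$. Choose primes $\fa_1,\dots,\fa_\rho$ of $K$, not above $P\cup S_0$, whose classes form a basis of $C(K)/2C(K)$. They generate a subgroup of odd index $h$ in $C(K)$. Let $E$ be the group of elements of $K^\times$ that are units away from $S_0$ and the $\fa_j$. Define
\[
H=\{\alpha\in K^\times/K^{\times2}:\ \Nm\alpha\text{ is a square, and }\ord_\p\alpha\text{ is even for all $\p$ not above }S_0\},
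\]
and set $d=\rho+u_0$.

\begin{lemma}\label{lem:units}
The space $H$ has dimension $d$. It has a basis represented by elements $x_1,\dots,x_d\in E$ which, together with $\ZZ[1/S_0]^\times$, generate a subgroup of odd index in $E$.
\end{lemma}

\begin{proof}
The group $\Lambda=E/\ZZ[1/S_0]^\times$ has rank $d$ by the unit theorem. It has no $2$-torsion because $K$ has no quadratic subfield. So $\Lambda/\Lambda^2$ has dimension $d$.

The $\fa_j$ are independent in $C(K)/2C(K)$, so every $x\in E$ has even valuation at each $\fa_j$. Hence $\Nm x=ab^2$ with $a\in\ZZ[1/S_0]^\times$ and $b\in\QQ^\times$. The rule $x\mapsto ax$ defines a homomorphism $\Lambda/\Lambda^2\to H$. It is injective, since $ax=z^2$ forces $z\in E$.

If $\alpha\in H$, then away from $S_0$ we have $(\alpha)=\mathfrak b^2$ and $\mathfrak b^h=(z)\prod\fa_j^{m_j}$ for some $\mathfrak b$, $z$ and $m_j$. So $\alpha$ is represented by $\alpha^hz^{-2}\in E$, and the map is surjective. Now lift a basis of $\Lambda/\Lambda^2$ to elements of $E$ with square norm.
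\end{proof}

For $s\in Q_K$, choose $y_s\in K^\times$ with valuation $h$ at $\p_s$ which is a unit away from $\p_s$, $S_0$ and the $\fa_j$. For $t\in Q_K$, the group $\kappa_t=(\cO_K/\q_t)^\times/\FF_t^\times$ is cyclic of order $t+1$. Choose a surjection $\log_t:\kappa_t\to\ZZ/2^k\ZZ$. These choices are made once for each pair $(K,P)$.

\begin{definition}
For $s,t\in Q_K$, possibly equal, put $M(s,t)=\log_t y_s$.
\end{definition}

\begin{proposition}\label{prop:pres}
For any $S,T\subset Q_K$, the group $\Cl(\cO_T)_S\otimes\ZZ/2^k\ZZ$ is the quotient of $(\ZZ/2^k\ZZ)^{\rho+|T|}$ by the rows of
\begin{equation}\label{eq:matrix}
\begin{pmatrix}
(\ord_{\fa_j}x_i)_{i,j} & (\log_t x_i)_{i,\,t\in T}\\
(\ord_{\fa_j}y_s)_{s\in S,\,j} & (M(s,t))_{s\in S,\,t\in T}
\end{pmatrix}.
\end{equation}
The upper left block vanishes modulo $2$.
\end{proposition}

\begin{proof}
For $t \in T$ we have $\cO_T\otimes\ZZ_t=\ZZ_t\times(\ZZ_t+t\cO_{K,\q_t})$. So $\p_t\cap\cO_T$ is the only invertible prime above $t$. For $s\in S\setminus T$, the two primes above $s$ have inverse classes. The idelic description of the Picard group therefore identifies $\Cl(\cO_T)_S$ with the cokernel of
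\[
\{z\in K^\times:\ \ord_{\q_t}z=0\text{ for all }t\in T\}\longrightarrow\bigoplus_\p\ZZ\ \oplus\ \bigoplus_{t\in T}\kappa_t .
\]
Here $\p$ runs over all primes other than those above $S_0$, the $\p_s$ with $s\in S$, and the $\q_t$ with $t\in T$.

Project onto the coordinates $\p\notin\{\fa_1,\dots,\fa_\rho\}$. The cokernel of the resulting map is a quotient of $C(K)/\langle\fa_1,\dots,\fa_\rho\rangle$, so it has odd order. Its kernel is generated up to odd index by $\ZZ[1/S_0]^\times$, the $x_i$, and the $y_s$ with $s\in S$. After tensoring with $\ZZ_2$, we may thus discard these coordinates and keep only the relations from the kernel. The group $\ZZ[1/S_0]^\times$ gives trivial relations, which leaves \eqref{eq:matrix}. The last assertion was shown in the proof of Lemma \ref{lem:units}.
\end{proof}

Suppose that $\alpha \in K^\times/K^{\times 2}$ has square norm and that $\ell$ is mixed. Then $\ord_{\p_\ell}\alpha$ is even. Define $\varphi_\ell(\alpha)\in\FF_2$ to be $0$ if $\alpha$ is a square in $K_{\p_\ell}=\QQ_\ell$, and $1$ otherwise. A unit of $K_{\q_\ell}$ is a square exactly when its norm to $\QQ_\ell$ is. Consequently,
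\begin{equation}\label{eq:local}
\text{if $\alpha=\ell^mb$ with $b$ a unit of $K_{\q_\ell}$, then $b$ is a square if and only if $\varphi_\ell(\alpha)=0$.}
\end{equation}

For $\ell\in Q_K$, let $v(\ell)\in H^\vee$ be the restriction of $\varphi_\ell$ to $H$, and let $c(\ell)=(\ord_{\fa_j}y_\ell \bmod 2)_j\in\FF_2^\rho$. Every element of $\FF_t^\times$ is a square in $\cO_K/\q_t$. So \eqref{eq:local} shows that the columns of the upper right block of \eqref{eq:matrix} reduce modulo $2$ to the $v(t)$. Set
\[
W_T=\Big\{\xi\in\FF_2^T:\ \sum_{t\in T}\xi_tv(t)=0\Big\}.
\]

\begin{lemma}\label{lem:chars}
Let $T\subset Q_K$. Consider the classes $\alpha\in K^\times/K^{\times2}$ for which $K(\sqrt\alpha)/K$ is unramified outside $\{\q_t:t\in T\}$ and splits at the real places and above $S_0$. These are in linear bijection with the pairs $(\gamma,\xi)\in\FF_2^\rho\times W_T$. The class $\alpha=\alpha(\gamma,\xi)$ has square norm, satisfies $\ord_{\q_t}\alpha\equiv\xi_t \pmod 2$, and has
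\begin{equation}\label{eq:frob}
\varphi_s(\alpha)=\gamma\cdot c(s)+\sum_{t\in T}M(s,t)\xi_t\qquad\text{for all }s\in Q_K .
\end{equation}
Moreover, there is a linear surjection $H^\vee\to\FF_2^\rho$ taking $v(s)$ to $c(s)$ for all $s\in Q_K$.
\end{lemma}

\begin{proof}
Every quadratic character of $K_{\q_t}^\times$ is trivial on $(\ZZ_t+t\cO_{K,\q_t})^\times$. By class field theory, the classes $\alpha$ therefore correspond to the homomorphisms $\Cl(\cO_T)_\emptyset\to\FF_2$. By Proposition \ref{prop:pres}, these are the pairs $(\gamma,\xi)$, and the character is ramified at $\q_t$ exactly when $\xi_t=1$. The norm of $\alpha$ is positive and has even valuation everywhere, so it is a square. Applying the character to the relation given by $y_s$ yields \eqref{eq:frob}, since $h$ is odd. The surjection is the dual of the injection $\gamma\mapsto\alpha(\gamma,0)\in H$.
\end{proof}

We now reduce $M$ modulo $2$ and write $W=W_{Q_K}$.

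\begin{lemma}\label{lem:recip}
For $\xi,\xi'\in W$ we have $\xi\cdot M\xi'=\xi'\cdot M\xi$ in $\FF_2$. In particular, $q(\xi)=\xi\cdot M\xi$ is linear on $W$.
\end{lemma}

\begin{proof}
Let $\alpha=\alpha(0,\xi)$ and $\alpha'=\alpha(0,\xi')$. At a place other than the $\q_t$, both define unramified or split extensions, so their Hilbert symbol is trivial. At $\q_t$, the element $-1$ is a square, so by \eqref{eq:local} the symbol is $(-1)^{\xi_t\varphi_t(\alpha')+\xi'_t\varphi_t(\alpha)}$. Now apply the product formula and \eqref{eq:frob}.
\end{proof}

Choose one prime in each nonempty fibre of $v:Q_K\to H^\vee$, and let $t^*$ be the chosen prime in the fibre of $t$. Let $[t]$ be the standard basis vector of $\FF_2^{Q_K}$. Define
\[
\delta(t)=q([t]+[t^*]),\qquad B(s,t)=M(s,t)+M(t,s) \bmod 2.
\]
Lemma \ref{lem:recip} gives
\begin{align}
q([t]+[t'])&=\delta(t)+\delta(t')\qquad\text{whenever }v(t)=v(t'),\label{eq:delta}\\
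B(s,t)&=B(s,t^*)+B(s^*,t)+B(s^*,t^*).\label{eq:B}
\end{align}

\section{Counting Fields}\label{sec:count}

We use the following theorem of Bhargava.

\begin{theorem}[Theorem 1.3 in \cite{B14}]\label{thm:bhargava}
Let $m\in\{3,4\}$. For each place $p$ of $\QQ$, let $\Sigma_p$ be a set of isomorphism classes of \'etale $\QQ_p$-algebras of degree $m$. Assume that $\Sigma_p$ contains every algebra of squarefree discriminant for all large $p$. The number of $S_m$-fields $L$ of degree $m$ with $|\Disc(L)|<X$ and $L\otimes\QQ_p\in\Sigma_p$ for all $p$, divided by $X$, tends to
\[
\Big(\sum_{R\in\Sigma_\infty}\frac1{2|\Aut(R)|}\Big)\prod_{p<\infty}\Big(\frac{p-1}{p}\sum_{R\in\Sigma_p}\frac1{\Disc_p(R)|\Aut(R)|}\Big).
\]
\end{theorem}

We also use the correspondence of Heilbronn and Baily \cite{H,Ba}. For an $S_3$-cubic field $K$, the nontrivial classes $\alpha\in K^\times/K^{\times2}$ of square norm are in bijection with the isomorphism classes of $S_4$-quartic fields $L$ with cubic resolvent $K$. Under this bijection,
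\[
|\Disc(L)|=|\Disc(K)|\cdot\Nm\big(\Disc(K(\sqrt\alpha)/K)\big).
\]
The scheme $\operatorname{Spec}L$ is the torsor with class $\alpha$ under the kernel of the norm map $\mathrm{Res}_{K/\QQ}\mu_2\to\mu_2$. In particular, $L\otimes\QQ_p$ has a factor $\QQ_p$ exactly when $\alpha$ is a square in $K\otimes\QQ_p$.

The extension $K(\sqrt\alpha)/K$ is unramified above $p$ exactly when $L\otimes\QQ_p$ and its resolvent have the same discriminant. Such algebras are called \emph{not overramified}. They include all algebras of squarefree discriminant, and their Euler factor in Theorem \ref{thm:bhargava} is $1-p^{-3}$. This is also the Euler factor of the set of all cubic algebras (see \cite[Section 3]{K}).

Let $\ell$ be mixed. By \eqref{eq:local}, there are four local classes $\alpha$ of square norm. Writing $\QQ_{\ell^f}$ for the unramified extension of degree $f$, they give the following algebras.
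\begin{center}
\begin{tabular}{c||c|c}
 & $\varphi_\ell(\alpha)=0$ & $\varphi_\ell(\alpha)=1$\\ \hline\hline
$\ord_{\q_\ell}\alpha$ even & $\QQ_\ell\times\QQ_\ell\times\QQ_{\ell^2}$ & $\QQ_{\ell^4}$\\ \hline
$\ord_{\q_\ell}\alpha$ odd & $\QQ_\ell(\sqrt\ell)\times\QQ_\ell(\sqrt{a\ell})$ & $\QQ_{\ell^2}(\sqrt{b\ell})$
\end{tabular}
\end{center}
Here $a$ and $b$ are nonsquare units of $\QQ_\ell$ and $\QQ_{\ell^2}$. The last field is cyclic over $\QQ_\ell$, so each of the four algebras has exactly four automorphisms.

Let $H^U$ be the group of $\alpha\in K^\times/K^{\times2}$ of square norm having even valuation at every prime not above $U\cup S_0\cup\{2\}$. Put $\chi_\ell(\alpha)=(-1)^{\varphi_\ell(\alpha)}$ if $\ell$ is mixed in $K$, and $\chi_\ell(\alpha)=0$ otherwise.

\begin{proposition}\label{prop:orth}
There is a constant $C_0$, depending only on $\cF$, for which the following hold.
\begin{enumerate}[(i)]
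\item For every $U\subset P$,
\[\lim_{X\to\infty}\EE_K\,\one_{K\in\cF_U}\,(|H^U|-1)\le C_0.\]
\item For every $U \subset P$ and distinct $s,s'\in P\setminus U$,
\[\lim_{X\to\infty}\EE_K\,\one_{K\in\cF_U}\sum_{\alpha\in H^U\setminus\{1\}}\chi_s(\alpha)\chi_{s'}(\alpha)=0.\]
\item For distinct $t,t'\in P$,
\[\lim_{X\to\infty}\EE_K\,\one_{t,t'\in Q_K}\,\one_{v(t)=v(t')}\,2^{\rho}(-1)^{\delta(t)+\delta(t')}=0.\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V\subset P$. Prescribe $L\otimes\QQ_p$ at the places in $S_0\cup\{2,\infty\}$, compatibly with $\cF$. Prescribe one of the four algebras above at each $\ell\in V$, and require $L$ not to be overramified at any other prime. Then $|\Disc(L)/\Disc(K)|$ is constant, so Theorem \ref{thm:bhargava} counts the pairs $(K,\alpha)$ of this kind with $K\in\cF(X)$ and $\alpha\neq1$. Their number, divided by $|\cF(X)|$, tends to
\begin{equation}\label{eq:mass}
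C\prod_{\ell\in V}\frac{1-\ell^{-1}}{4(1-\ell^{-3})},
\end{equation}
where $C$ depends only on $\cF$ and on the choices at $S_0\cup\{2,\infty\}$. Indeed, a ramified algebra at $\ell$ contributes an extra $\ell^{-2}$ to the mass and an extra $\ell^2$ to the bound on $|\Disc(L)|$. Thus \eqref{eq:mass} does not depend on which of the four algebras is chosen at each $\ell$.

For (i), take $V=U$ and sum \eqref{eq:mass} over all choices. For (ii), take $V=U\cup\{s,s'\}$. The two unramified algebras at $s$ contribute with opposite signs.

For (iii), consider the classes $\alpha$ of Lemma \ref{lem:chars} that are ramified exactly at $\q_t$ and $\q_{t'}$. There are $2^\rho$ of them if $v(t)=v(t')$, and none otherwise. In the first case $c(t)=c(t')$, so \eqref{eq:frob} and \eqref{eq:delta} give $\varphi_t(\alpha)+\varphi_{t'}(\alpha)=\delta(t)+\delta(t')$. The quantity averaged in (iii) is therefore the sum of $\chi_t(\alpha)\chi_{t'}(\alpha)$ over these classes. They are described by local conditions on $L$ of the above kind with $V=\{t,t'\}$. The two ramified algebras at $t$ contribute with opposite signs.
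\end{proof}

\begin{corollary}\label{cor:bessel}
Let $X$ be large in terms of $P$. For all $U\subset P$ with $|U|\le2$ and all functions $w:P\to[-1,1]$,
\[
\EE_K\,\one_{K\in\cF_U}\sum_{\alpha\in H^U\setminus\{1\}}\big(\EE_{s\in P}\,w(s)\chi_s(\alpha)\big)^2=O(|P|^{-1}).
\]
The implied constant depends only on $\cF$.
\end{corollary}

\begin{proof}
Expand the square as an average over pairs $(s,s')$. At most $5|P|$ pairs have $s=s'$ or meet $U$, and Proposition \ref{prop:orth}(i) bounds their terms. The other terms tend to zero by Proposition \ref{prop:orth}(ii). Only finitely many limits are involved, and none of them depends on $w$.
\end{proof}

\section{Dealing With the Auxiliary Primes}\label{sec:quasi}

Since $H\subset H^\emptyset$, Proposition \ref{prop:orth}(i) gives $\EE_K2^d=O(1)$. Hence
\begin{equation}\label{eq:tight}
\Prob_{K\in\cF(X)}(d>D)=O(2^{-D}).
\end{equation}
The next proposition is the quasirandomness that we need.

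\begin{proposition}\label{prop:quasi}
The following hold uniformly for weights $w$ with values in $[0,1]$ that do not depend on $K$.
\begin{enumerate}[(i)]
\item $\displaystyle \EE_K\max_{z\in H^\vee\times\FF_2}\Big|\frac1{|P|}\sum_{t\in Q_K}w(t)\big(\one_{(v(t),\delta(t))=z}-2^{-d-1}\big)\Big|=o(1)$.
\item $\displaystyle \EE_K\max_{I,J\subset Q_K}\Big|\frac1{|P|^2}\sum_{s\in I,\,t\in J}w(s,t)(-1)^{M(s,t)}\Big|=o(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $f\in H^\vee$ and $t\in Q_K$ we have
\[
\one_{v(t)=f}-2^{-d}=2^{-d}\sum_{\alpha\in H\setminus\{1\}}(-1)^{f(\alpha)}\chi_t(\alpha).
\]
So Corollary \ref{cor:bessel} with $U=\emptyset$ gives the corresponding statement for $v$ alone. To include $\delta$, it suffices to know that
\[
\EE_K\,2^\rho\sum_{f\in H^\vee}\Big(\frac1{|P|}\sum_{t\in Q_K,\ v(t)=f}w(t)(-1)^{\delta(t)}\Big)^2=O(|P|^{-1}).
\]
On expanding the square, the terms with $t\neq t'$ tend to zero by Proposition \ref{prop:orth}(iii). The diagonal terms contribute at most $|P|^{-1}\EE_K2^\rho$.

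(ii) Suppose first that $v$ is constant on $J$. For distinct $t,t'\in J$, the class $\alpha=\alpha(0,[t]+[t'])$ is a nontrivial element of $H^{\{t,t'\}}$. By \eqref{eq:frob},
\[
(-1)^{M(s,t)+M(s,t')}=\chi_s(\alpha)\qquad\text{for all }s\in Q_K.
\]
Apply Cauchy--Schwarz in $s$, extend the sum from $I$ to $Q_K$, and expand. The square of the normalized sum over $I\times J$ is then at most
\[
\Xi(K)=\frac1{|P|}+\frac1{|P|^2}\sum_{\substack{t,t'\in Q_K\\ t\neq t'}}\ \max_{\alpha\in H^{\{t,t'\}}\setminus\{1\}}\big|\EE_{s\in P}\,w(s,t)w(s,t')\chi_s(\alpha)\big| .
\]
This bound does not depend on $I$ or $J$. Applying Corollary \ref{cor:bessel} to each pair $t,t'$ gives $\EE_K\Xi(K)=O(|P|^{-1/2})$.

An arbitrary $J$ is a disjoint union of at most $2^d$ sets on which $v$ is constant. So the maximum in (ii) is at most $\min(1,2^d\,\Xi(K)^{1/2})$, and \eqref{eq:tight} completes the proof.
\end{proof}

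Our theorems concern individual pairs $(S,T)$, so we must bound a variance. This leads to two independent fields. For $K,K'\in\cF(X)$, put $Q=Q_K\cap Q_{K'}$, and write $d',v',M'$ and so on for the data attached to $K'$. Because Proposition \ref{prop:quasi} is uniform in $w$, we may apply it to $K$ with weights that depend on $K'$.

\begin{lemma}\label{lem:variance}
Fix $m$. For $K\in\cF(X)$ and $\boldsymbol\ell=(\ell_1,\dots,\ell_m)\in Q_K^m$, let $g(K,\boldsymbol\ell)\in[-1,1]$. Let $\bar g(\boldsymbol\ell)$ be its average over $K\in\cF_{\{\ell_1,\dots,\ell_m\}}(X)$. Then $|Q|/|P|$ tends to $1/4$ in probability, and
\[
\EE_{\boldsymbol\ell\in P^m}\,\bar g(\boldsymbol\ell)^2=\EE_{K,K'}\,\EE_{\boldsymbol\ell\in Q^m}\,g(K,\boldsymbol\ell)g(K',\boldsymbol\ell)+o(1).
\]
An average over the empty set is taken to be $0$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:bhargava}, the density of $\cF_U$ in $\cF$ is $\prod_{\ell\in U}\frac{\ell^2}{2(\ell^2+\ell+1)}$. Chebyshev's inequality gives the first claim.

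Let $\pi(\boldsymbol\ell)$ be the proportion of $K\in\cF(X)$ with $\boldsymbol\ell\in Q_K^m$. The same formula gives $\pi(\boldsymbol\ell)=2^{-m}+o(1)$ for all but a proportion $o(1)$ of tuples. The second claim now follows from the identity
\[
\EE_{\boldsymbol\ell\in P^m}\,\pi(\boldsymbol\ell)^2\bar g(\boldsymbol\ell)^2=\EE_{K,K'}\Big(\frac{|Q|}{|P|}\Big)^m\EE_{\boldsymbol\ell\in Q^m}\,g(K,\boldsymbol\ell)g(K',\boldsymbol\ell).\qedhere
\]
\end{proof}

Tuples with a repeated entry form a proportion $o(1)$, so the value of $g$ on them is irrelevant. By Markov's inequality, each of our theorems follows once the left side in Lemma \ref{lem:variance} is shown to be less than $\epsilon^3/2$ for the appropriate $g$.

\begin{proof}[Proof of Theorem \ref{thm:fields}]
Take $m=e$ and $S=\{\ell_1,\dots,\ell_e\}$. Let $g$ be the indicator function of the event in the theorem minus $p_e(r,j)\Prob_{\cF(X)}(\rho=r)$. By Proposition \ref{prop:pres}, $\Cl(\cO_K)_S\otimes\FF_2$ is the quotient of $\FF_2^\rho$ by the vectors $c(\ell_i)$.

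Restrict to $d,d'\le D$. Apply Proposition \ref{prop:quasi}(i) to $K$, with the indicator functions of the fibres of $v'$ as weights. Apply it also to $K'$, with the indicator function of $Q_K$ as weight. Outside a set of pairs $(K,K')$ of probability $o(1)$, it follows that $(v,v')$ is equidistributed on $Q$ up to $o(1)$. By Lemma \ref{lem:chars}, so is $(c,c')$. Hence
\[
\EE_{\boldsymbol\ell\in Q^e}\,g(K,\boldsymbol\ell)g(K',\boldsymbol\ell)=f(K)f(K')+o(1),
\]
where $f(K)=p_e(r,j)\big(\one_{\rho=r}-\Prob_{\cF(X)}(\rho=r)\big)$. Since $\EE_Kf=0$, the variance in Lemma \ref{lem:variance} is $O(2^{-D})+o(1)$ for every $D$.
\end{proof}

\section{The Cohen--Lenstra Distribution}\label{sec:CL}

Call a random matrix over $\ZZ/2^k\ZZ$ \emph{balanced} if its entries are independent and each entry takes each parity with probability at least $1/4$.

\begin{theorem}[Theorem 1.3 in \cite{W2}]\label{thm:wood}
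Fix $u\ge0$ and a finite abelian group $A$ with $2^{k-1}A=0$. The quotient of $(\ZZ/2^k\ZZ)^n$ by the rows of a balanced $(n+u)\times n$ matrix is isomorphic to $A$ with probability tending to $\nu_u(A)$ as $n\to\infty$. The convergence is uniform over all balanced matrices.
\end{theorem}

Wood states this over $\ZZ_2$ for an arbitrary sequence of such matrices, which implies the uniformity. To obtain the form above, lift the entries to $\ZZ_2$. A finitely generated $\ZZ_2$-module $G$ satisfies $G/2^kG\simeq A$ exactly when $G\simeq A$.

The following lemma produces balanced matrices from information modulo $2$ alone.

\begin{lemma}\label{lem:sample}
Given positive integers $a,n,b$ and $\eta>0$, there is an $\eta'>0$ with the following property. Let $Q$ be a nonempty finite set, let $\lambda$ be a function on $Q$ taking at most $b$ values, and let $M,M':Q\times Q\to\ZZ/2^k\ZZ$. Suppose that
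\begin{equation}\label{eq:cut}
\big|\EE_{s,t\in Q}\,\one_I(s)\one_J(t)\one_{M'(s,t)=z}(-1)^{M(s,t)}\big|\le\eta'
\end{equation}
for all $I,J\subset Q$ and all $z$. Choose $s_1,\dots,s_a,t_1,\dots,t_n$ independently and uniformly from $Q$. Then the joint law of
\[
\big(\lambda(s_i)\big)_i,\quad\big(\lambda(t_j)\big)_j,\quad\big(M'(s_i,t_j)\big)_{i,j},\quad\big(M(s_i,t_j)\big)_{i,j}
\]
is within total variation distance $\eta$ of a mixture of laws in each of which the first three items are constant and the fourth is balanced.
\end{lemma}

\begin{proof}
Put $Z=(M,M')$, which takes at most $4^k$ values, and let $\theta>0$. Given a partition of $Q$, let $F_y$ be the function obtained by averaging $\one_{Z=y}$ over each product of two parts. By the weak regularity lemma \cite{FK}, there is a partition refining the fibres of $\lambda$, with at most $b'=b'(b,k,\theta)$ parts, such that
\begin{equation}\label{eq:reg}
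\big|\EE_{s,t}\,\one_I(s)\one_J(t)\big(\one_{Z(s,t)=y}-F_y(s,t)\big)\big|\le\theta\qquad\text{for all }I,J,y .
\end{equation}
Indeed, if \eqref{eq:reg} fails, then refining by $I$ and $J$ increases $\sum_y\EE F_y^2$ by at least $\theta^2$, and this sum is at most $1$. By convexity, \eqref{eq:reg} also holds with $[0,1]$-valued functions in place of $\one_I$ and $\one_J$.

Consider the model in which the $s_i$ and $t_j$ are chosen as before, and the entries $Z_{ij}$ are then drawn independently with $\Prob(Z_{ij}=y)=F_y(s_i,t_j)$. In the true law, the probability of an outcome is the average of a product of indicator functions. Replace the $an$ factors $\one_{Z(s_i,t_j)=y_{ij}}$ by $F_{y_{ij}}(s_i,t_j)$ one at a time. When all variables except $s_i$ and $t_j$ are fixed, the other factors form a function of $s_i$ times a function of $t_j$. So each replacement changes the average by at most $\theta$. There are at most $b^{a+n}4^{kan}$ outcomes. We may therefore choose $\theta$ so that the model is within $\eta/2$ of the true law.

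In the model, condition on the $s_i$, the $t_j$, and the second coordinates of all the $Z_{ij}$. The first coordinates remain independent. Call an entry bad if its first coordinate takes some parity with conditional probability less than $1/4$. Sum \eqref{eq:cut} over all products of two parts and all $z$. This shows that a given entry is bad with probability at most $2\cdot2^kb'^2\eta'$. If $\eta'$ is small enough, then with probability at least $1-\eta/2$ no entry is bad.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CL}]
Apply Lemma \ref{lem:variance} to the tuple $\boldsymbol\ell=(s_1,\dots,s_{n+e},t_1,\dots,t_n)$ listing $S$ and $T$, with
\[
g(K,\boldsymbol\ell)=\one_{\Cl(\cO_T)_S\otimes\ZZ/2^k\ZZ\,\simeq\, A}-\nu_u(A).
\]
Fix $D$, $n>D+|e|$ and $\eta>0$. By \eqref{eq:tight}, discarding the pairs $(K,K')$ with $d>D$ or $d'>D$ costs $O(2^{-D})$.

For $\ell\in Q$, let $\lambda(\ell)$ record $(\log_\ell x_i)_i$ and $(\ord_{\fa_j}y_\ell\bmod 2^k)_j$, together with the same data for $K'$. It takes at most $2^{4kD}$ values. For fixed $K$ and $K'$, the four items in Lemma \ref{lem:sample} determine the matrix \eqref{eq:matrix} for $K$. The first three items determine that matrix for $K'$.

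Apply Proposition \ref{prop:quasi} with the weights $\one_{t\in Q_{K'}}$ and $\one_{s,t\in Q_{K'}}\one_{M'(s,t)=z}$. Outside a set of pairs $(K,K')$ of probability $o(1)$, the function $v$ is equidistributed on $Q$ up to $o(1)$, and \eqref{eq:cut} holds. Fix such a pair. The vectors $v(t_j)$ span $H^\vee$ and the vectors $c(s_i)$ span $\FF_2^\rho$, except with probability at most $2^{D-n}+2^{D-n-e}+o(1)$.

Take a component of the mixture in Lemma \ref{lem:sample} in which both spanning conditions hold. In this component, $g(K',\boldsymbol\ell)$ is constant, the lower right block of \eqref{eq:matrix} is balanced, and the other three blocks are constant. Choose a set $T_1$ of $d$ columns whose $v(t)$ form a basis, and a set $S_1$ of $\rho$ rows whose $c(s)$ form a basis. Consider the square submatrix of \eqref{eq:matrix} with rows $\{x_1,\dots,x_d\}\cup S_1$ and columns $\{\fa_1,\dots,\fa_\rho\}\cup T_1$. Modulo $2$ it equals
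\[
\begin{pmatrix}0&(v(t))_{t\in T_1}\\ (c(s))_{s\in S_1}&*\end{pmatrix},
\]
so it is invertible over $\ZZ/2^k\ZZ$.

Eliminating these rows and columns does not change the quotient group. It leaves $n+e-\rho$ rows and $n-d$ columns. Each remaining entry is $M(s,t)$ plus a function of the constant blocks, the rows in $S_1$, and the columns in $T_1$. After conditioning on those rows and columns, the remaining matrix is balanced. Its excess of rows over columns is
\[
(n+e-\rho)-(n-d)=u_0+e=u.
\]
By Theorem \ref{thm:wood}, the mean of $g(K,\boldsymbol\ell)$ in this component is at most $\epsilon_D(n)$ in absolute value, where $\epsilon_D(n)\to0$ as $n\to\infty$ for fixed $D$.

Altogether,
\[
\EE_{\boldsymbol\ell}\,\bar g(\boldsymbol\ell)^2=O\big(2^{-D}+2^{D-n}+2^{D-n-e}+\epsilon_D(n)+\eta\big)+o(1).
\]
Choose $D$ large, then $n$ large, then $\eta$ small, and finally $|P|$ large.
\end{proof}

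\section{Malle's Distribution}\label{sec:Malle}

In this section $k=1$. We begin by recognizing $\mu_u$ from its moments.

\begin{lemma}\label{lem:moments}
Let $u\ge0$, and let $V_1,V_2,\dots$ be random finite $\FF_2$-vector spaces. Suppose that for each $j$, the expected number of linearly independent $j$-tuples in $V_n$ tends to $2^{j(j-1)/2-uj}$. Then $\Prob(\dim V_n=r)\to\mu_u(r)$ for every $r$.
\end{lemma}

\begin{proof}
Independent $j$-tuples in $V_n$ correspond to surjections $V_n^\vee\to\FF_2^j$. By \cite[Theorem 3.1]{W2}, if the expected numbers of such surjections converge to limits at most $|\wedge^2\FF_2^j|=2^{j(j-1)/2}$, then the distributions converge, and the limit depends only on those numbers. It remains to check that $\mu_u$ has the stated moments.

Put $\Pi_r=\prod_{i=1}^r(1-2^{-i})$. There are $2^{rj}\Pi_r/\Pi_{r-j}$ independent $j$-tuples in $\FF_2^r$, and direct substitution gives
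\[
\mu_u(r)\,2^{rj}\,\Pi_r/\Pi_{r-j}=2^{j(j-1)/2-uj}\mu_u(r-j).
\]
Euler's identity $\sum_r z^r2^{-r(r+1)/2}/\Pi_r=\prod_{i\ge1}(1+2^{-i}z)$ shows that $\mu_u$ has total mass $1$. Summing over $r\geq j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Malle}]
Let $m=n+e$, $T=\{\ell_1,\dots,\ell_n\}$ and $S=\{\ell_1,\dots,\ell_m\}$. Apply Lemma \ref{lem:variance} with
\[
g(K,\boldsymbol\ell)=\one_{\dim\Cl(\cO_T)_S[2]=r}-\mu_u(r).
\]
As before, we restrict to $d,d'\le D$ at a cost of $O(2^{-D})$.

\emph{Step 1: the law of the matrix.} For $\ell\in Q$, let $\lambda(\ell)$ record $v(\ell)$, $\delta(\ell)$, $M(\ell,\ell)$, and the values $B(\ell,t^*)$ at all the chosen representatives $t^*$. Let it also record $v'(\ell)$ and $M'(\ell,\ell)$. The number of values of $\lambda$ is bounded in terms of $D$. Define the \emph{pattern} of $\boldsymbol\ell\in Q^m$ to consist of all $\lambda(\ell_i)$ and all $M'(\ell_i,\ell_j)$. For fixed $K$ and $K'$, the pattern determines $g(K',\boldsymbol\ell)$. By \eqref{eq:B}, it also determines every $B(\ell_i,\ell_j)$.

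Fix a pattern $\sigma$ and a nonempty set $\Gamma$ of pairs $(i,j)$ with $i>j$. Consider
\begin{equation}\label{eq:fourier}
\EE_{\boldsymbol\ell\in Q^m}\,\one_{\boldsymbol\ell\text{ has pattern }\sigma}\prod_{(i,j)\in\Gamma}(-1)^{M(\ell_i,\ell_j)} .
\end{equation}
Pick $(i,j)\in\Gamma$ and fix all variables other than $s=\ell_i$ and $t=\ell_j$. The function being averaged becomes
\[
f_1(s)f_2(t)\,\one_{M'(s,t)=z_1,\ M'(t,s)=z_2}\,(-1)^{M(s,t)},
\]
where $z_1,z_2\in\FF_2$ and $f_1,f_2$ take values in $\{0,\pm1\}$. Apply Proposition \ref{prop:quasi}(ii) to the four weights arising in this way. Outside a set of pairs $(K,K')$ of probability $o(1)$, every quantity \eqref{eq:fourier} is $o(1)$.

By Fourier inversion, we may therefore assume that the entries $M(\ell_i,\ell_j)$ with $i>j$ are uniform, mutually independent, and independent of the pattern. This changes the law by $o(1)$ in total variation. Conditionally on the pattern, the $T\times T$ block of $M$ is then $M_0+\Theta$, where $M_0$ is fixed and $\Theta$ is a uniform alternating matrix. The remaining $e$ rows are uniform, and independent of each other and of $\Theta$. By Lemma \ref{lem:recip}, the form $\xi\cdot M_0\xi'$ is symmetric on $W_T$, and $\xi\cdot M_0\xi=q(\xi)$ there.

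\emph{Step 2: typical patterns.} By Proposition \ref{prop:quasi}(i), we may also assume that $(v,\delta)$ is equidistributed on $Q$ up to $o(1)$. It then takes every value in $H^\vee\times\FF_2$ on $T$, except with probability at most
\[
2^{D+1}(1-2^{-D-1})^n+o(1).
\]
Fix a pattern for which it does. Then $\dim W_T=n-d$, and the $c(t)$ with $t\in T$ span $\FF_2^\rho$. By \eqref{eq:delta}, the linear form $q$ is nonzero on $W_T$.

\emph{Step 3: moments.} By Proposition \ref{prop:pres}, the dual of $\Cl(\cO_T)_S\otimes\FF_2$ is
\[
V=\Big\{(\gamma,\xi)\in\FF_2^\rho\times W_T:\ \gamma\cdot c(s)+\sum_{t\in T}M(s,t)\xi_t=0\text{ for all }s\in S\Big\}.
\]
Since the $c(t)$ span, $V$ projects injectively to $W_T$. So elements $(\gamma_a,\xi_a)$ of $V$, for $1\le a\le j$, are independent exactly when the $\xi_a$ are.

Fix $\gamma_1,\dots,\gamma_j\in\FF_2^\rho$ and independent $\xi_1,\dots,\xi_j\in W_T$. The equations with $s\in S\setminus T$ hold with probability $2^{-ej}$. Those with $s\in T$ read
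\[
\Theta\xi_a=\omega_a,\qquad\text{where }\omega_a=M_0\xi_a+(\gamma_a\cdot c(t))_{t\in T}.
\]
Extend the $\xi_a$ to a basis of $\FF_2^T$. We see that $(\Theta\xi_a)_a$ is uniform on the space of tuples $(z_a)$ with $\xi_a\cdot z_b=\xi_b\cdot z_a$ and $\xi_a\cdot z_a=0$ for all $a,b$. This space has dimension $nj-j(j+1)/2$.

By Lemma \ref{lem:chars}, every $\xi\in W_T$ satisfies $\sum_t\xi_tc(t)=0$. Hence $\xi_a\cdot\omega_b=\xi_a\cdot M_0\xi_b$, which is symmetric in $a$ and $b$. Thus $(\omega_a)$ lies in the above space exactly when $q(\xi_a)=0$ for all $a$. The kernel of $q$ on $W_T$ has dimension $n-d-1$. The expected number of independent $j$-tuples in $V$ is therefore
\[
2^{\rho j}\cdot 2^{-ej}\cdot2^{-nj+j(j+1)/2}\prod_{i=0}^{j-1}(2^{n-d-1}-2^i)
=2^{j(j-1)/2-uj}\prod_{i=0}^{j-1}(1-2^{i+d+1-n}).
\]

Lemma \ref{lem:moments} applies to any sequence of such conditional laws with $d\le D$ and $n\to\infty$. So the conditional mean of $g(K,\boldsymbol\ell)$ tends to $0$ as $n\to\infty$, uniformly for fixed $D$. Since $g(K',\boldsymbol\ell)$ is determined by the pattern, the variance in Lemma \ref{lem:variance} can be made arbitrarily small by choosing $D$, then $n$, then $|P|$ large.
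\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
A finite set $P$ has only finitely many pairs of subsets. So in each of Theorems \ref{thm:CL} and \ref{thm:Malle}, if $\epsilon<1$, some one pair $(S,T)$ satisfies the stated inequality for arbitrarily large $X$.

For (i), use Theorem \ref{thm:CL} with $e=0$ and $\epsilon=\nu_{u_0}(A)/2$. For (ii), note that $\mu_{u_0}(0)=\prod_{i>u_0}(1+2^{-i})^{-1}$ is strictly larger than the mass $\prod_{i>u_0}(1-2^{-i})$ that $\nu_{u_0}$ gives to the trivial group. Use Theorem \ref{thm:Malle} with $e=r=0$ and $\epsilon$ equal to half the difference.
\end{proof}

\end{document}
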